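\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\vt}{\vartheta}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title[Convergence of a prescribed curvature flow]
{A short proof of convergence for a prescribed curvature flow in spaceforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

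\begin{abstract}
Bryan, Ivaki and Scheuer proved that the flow with speed $1/F-1/f$ converges to
a strictly convex hypersurface of prescribed curvature $F=f$ in the Riemannian
spaceforms and in de Sitter space, given barriers and a convexity condition on
$1/f$. We give a shorter proof that treats the four spaces at once. In the
projective model the flow is a single concave parabolic equation, and with
respect to the third fundamental form the curvature estimate reduces to the
evolution of two scalar functions. The proof needs neither concavity of $F$ in
the sphere nor uniform monotonicity of $F$ in de Sitter space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $n\geq1$ and $N$ is one of the spaces $\bbE^{n+1}$, $\bbS^{n+1}$,
$\bbH^{n+1}$, or de Sitter space $\bbS^{n,1}$. The prescribed curvature problem
asks for a closed, strictly convex, spacelike hypersurface of $N$ with
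\begin{equation}\label{problem}
F(\kappa_1,\dots,\kappa_n)=f(s,x,\nu).
\end{equation}
Here $F$ is a symmetric function of the principal curvatures, and $f$ is a given
positive function of the support function $s$, the position $x$ and the unit
normal $\nu$.

Gerhardt solved equations of this kind for several classes of $F$ by running a
curvature flow between two barriers \cite{G96,G00,G06}. Convexity conditions on
$1/f$ in the position variable occur in the constant rank theorem of Caffarelli,
Guan and Ma \cite{CGM} and in the existence theorem of Guan, Ren and Wang
\cite{GRW}. Bryan, Ivaki and Scheuer \cite{BIS} combined a strict condition of
this type with the flow
\begin{equation}\label{flow}
\dot x=\sigma\Big(\frac1F-\frac1f\Big)\nu,\qquad \sigma=\ip{\nu}{\nu}.
\end{equation}
Their main result \cite[Thm.~3.2]{BIS} has the following form.

\begin{theorem}
Suppose that two coordinate slices are barriers and that $1/f$ is strictly
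convex in $x$, in a sense adapted to $N$. For a large class of inverse concave
functions $F$, the flow \eqref{flow} starting from the appropriate slice exists
for all time and converges to a solution of \eqref{problem}.
\end{theorem}

The purpose of this note is to prove this theorem more simply. The precise
statement, with weaker assumptions on $F$, is Theorem~\ref{main}.

The proof in \cite{BIS} computes the evolution of the speed, of the full
Weingarten operator, of its inverse and of a radial function. It controls the
resulting third order terms by an inequality for inverse concave functions, and
in two of the four spaces it uses a further hypothesis to bound
$\sum_i\partial F/\partial\kappa_i$ from below. The first order estimates are
quoted from \cite{G06}, and higher regularity requires a passage to the Gauss
map parametrization or to a dual flow, according to the ambient space. We
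replace these steps by three observations.

First, in the projective model all four flows become one expanding flow of
Euclidean convex bodies, and hence one concave equation for a support function
$u$. The monotonicity of the flow then needs no computation, and the first order
estimates reduce to the fact that a convex body lies in the ball of radius
$\max u$. The same equation gives higher regularity and convergence.

Second, we differentiate with respect to the third fundamental form. For this
metric the \emph{inverse} Weingarten operator is a Codazzi tensor, and $1/F$ is
a concave function of it. Its trace can therefore be estimated directly. Nothing
has to be inverted, and concavity disposes of the third order terms in one line.

Third, the one remaining bad term is a multiple of $1/F$. It matters only where
the smallest principal radius is bounded, and there it is of lower order by the
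boundary condition on $F$. This makes the further hypothesis unnecessary.

The tools have earlier sources. Urbas \cite{U} used the support function for
inverse concave flows in $\bbE^{n+1}$. Andrews and Wei \cite{AW} and Wei
\cite{W} used the projective model to obtain H\"older estimates in $\bbH^{n+1}$
and $\bbS^{n+1}$, and Chen and Huang \cite{CH} used it for Gauss curvature
flows. The third fundamental form is the metric of the polar hypersurface, on
which Gerhardt \cite{G05,G15} and Yu \cite{Y} carried out curvature estimates.
Our test function, a quotient in the manner of Tso \cite{T}, is the one used in
\cite{BIS} for positive ambient curvature. The idea of drawing a good quadratic
term from the convexity of $1/f$ is also taken from \cite{BIS}. No result of
that paper is used in the proof.

\section{Definitions and notation}

\begin{defn}\label{conv}
Our conventions are as follows.
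\begin{enumerate}[(i)]
\item In polar coordinates $(r,y)$, $y\in\bbS^n$, the metric of $N$ is
$\bar g=\sigma\,dr^2+\vt(r)^2\hat g$, where $\hat g$ is the round metric. The
connections of $\bar g$ and $\hat g$ are $\bar D$ and $\hat\nabla$. The table
lists the curvature $K_N$, the number $\mu=\sigma K_N$, and the space $\tilde N$
in which unit normals take their values.
\[
\begin{array}{c|rrr|c|c}
N&\sigma&K_N&\mu&\vt&\tilde N\\ \hline
\bbE^{n+1}&1&0&0&r&\bbS^n\\
\bbS^{n+1}&1&1&1&\sin r&\bbS^{n+1}\\
\bbH^{n+1}&1&-1&-1&\sinh r&\bbS^{n,1}\\
\bbS^{n,1}&-1&1&-1&\cosh r&\bbH^{n+1}
\end{array}
\]
In each case $\vt''=-\mu\vt$ and $\vt'^2+\mu\vt^2=\sigma$.

\item We equip $\bbR^{n+1}\times\bbR$ with the form
$\ip{(p,p_0)}{(q,q_0)}=p\cdot q+\mu p_0q_0$ and identify $(r,y)$ with
$x=(\vt y,\vt')$. This embeds $N$ isometrically in the quadric
$\ip{x}{x}=K_N$ if $K_N\neq0$, and as the hyperplane $\bbR^{n+1}\times\{1\}$ if
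$K_N=0$.

\item Our hypersurfaces are spacelike and transversal to $\partial_r$. The unit
normal $\nu$ is chosen so that the support function
$s=\sigma\ip{\vt\partial_r}{\nu}$ is positive. The second and third fundamental
forms are
\[h=\ip{dx}{d\nu},\qquad\gamma=\ip{d\nu}{d\nu}.\]

\item Strict convexity means $h>0$. In that case $\gamma$ is a Riemannian metric
and $b=\gamma^{-1}h$ is the inverse of the Weingarten operator, so that
$dx=d\nu\circ b$. The eigenvalues $b_1\leq\dots\leq b_n$ of $b$ are the
principal radii, and $B=\sum_ib_i$.
\end{enumerate}
\end{defn}

\begin{assum}\label{annulus}
The region $\Omega=(r_-,r_+)\times\bbS^n\Subset N$ satisfies $\vt>0$ and
$\vt'>0$ on $[r_-,r_+]$. Its boundary slices are $M_\pm=\{r_\pm\}\times\bbS^n$.
\end{assum}

\begin{defn}
A slice is a \emph{lower barrier} if $\sigma(f-F)\geq0$ on it, and an
\emph{upper barrier} if $\sigma(f-F)\leq0$ on it.
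\end{defn}

\begin{defn}
Let $\Gamma_+=(0,\infty)^n$. A positive function $F$ on $\Gamma_+$ is
\emph{inverse concave} if
$F_*(b_1,\dots,b_n)=1/F(b_1^{-1},\dots,b_n^{-1})$ is concave.
\end{defn}

We also regard a smooth, symmetric, concave $F_*$ as a function of positive
definite matrices. As such it is again smooth and concave, and its derivative at
a diagonal matrix is diagonal with entries $a_i=\partial F_*/\partial b_i$; see
\cite{A} or \cite[Ch.~2]{G06}.

\section{Results}

\begin{assum}\label{F}
The curvature function has the following properties.
\begin{enumerate}[(i)]
\item $F\in C^\infty(\Gamma_+)$ is symmetric, positive and $1$-homogeneous, and
$\partial F/\partial\kappa_i>0$ for all $i$.
\item $F$ is inverse concave, and $F_*$ extends continuously by zero to
$\partial\Gamma_+$.
\item If $N=\bbS^{n,1}$, then $F(\kappa)\geq\theta\max_i\kappa_i$ for some
$\theta>0$.
\end{enumerate}
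\end{assum}

\begin{thm}\label{main}
Let $\Omega$ and $F$ satisfy Assumptions~\ref{annulus} and~\ref{F}, and let
$f\in C^\infty(\bbR_+\times\bar\Omega\times\tilde N)$ be positive. Assume that
$M_-$ is a lower barrier, that $M_+$ is an upper barrier, and that $\psi=1/f$
satisfies
\begin{equation}\label{convex}
\bar D^2_{xx}\psi+K_N\psi\,\bar g>0,
\end{equation}
where $s$ and $\nu$ are held fixed in the derivative. Then the flow
\eqref{flow}, started from $M_-$ if $\sigma=1$ and from $M_+$ if $\sigma=-1$,
has a unique smooth solution
\[x\colon[0,\infty)\times\bbS^n\to\bar\Omega.\]
The maps $x(t,\cdot)$ are strictly convex spacelike embeddings. As $t\to\infty$
they converge in $C^\infty$ to an embedding whose image is a strictly convex
solution of \eqref{problem}.
\end{thm}

\begin{rem}
Theorem~\ref{main} contains \cite[Thm.~3.2]{BIS}, which is stated in terms of
$\phi=-\psi$ and with the normalization $F(1,\dots,1)=n$.
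\begin{enumerate}[(i)]
\item In $\bbE^{n+1}$ and $\bbH^{n+1}$ the hypotheses agree. In $\bbS^{n+1}$,
\cite{BIS} assumes in addition that $F$ is concave. This excludes, for example,
$F=(n\sum_i\kappa_i^2)^{1/2}$ when $n\geq2$.
\item In $\bbS^{n,1}$, \cite{BIS} assumes that $F$ is convex and uniformly
monotone. Convexity alone implies (ii) and (iii) of Assumption~\ref{F}. Indeed,
a convex $F$ is the supremum of its tangent planes, which are linear functions
$\sum_i\alpha_i\kappa_i$ with $\alpha_i>0$. Hence $F_*$ is an infimum of the
concave functions $(\sum_i\alpha_i/b_i)^{-1}$. The tangent plane at
$(1,\dots,1)$ gives $F\geq\sum_i\kappa_i$, and so $F_*\leq\min_ib_i$.
\end{enumerate}
\end{rem}

\section{Evolution equations}

\subsection{The support function in the projective model}

Put $X=(\vt/\vt')\,y\in\bbR^{n+1}$, so that $x=\vt'(X,1)$. We have
\[\Big(\frac{\vt}{\vt'}\Big)'=\frac{\sigma}{\vt'^2}=1+\mu|X|^2.\]
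Hence $x\mapsto X$ maps $\bar\Omega$ diffeomorphically onto a shell
$\{R_0\leq|X|\leq R_1\}$, and $\sigma(1+\mu R^2)>0$ for $R_0\leq R\leq R_1$. The
order of the slices is reversed when $\sigma=-1$. In all four spaces, therefore,
the flow starts from the inner sphere, and the barrier conditions read
\begin{equation}\label{barriers}
F\leq f\ \text{ on }\{|X|=R_0\},\qquad F\geq f\ \text{ on }\{|X|=R_1\}.
\end{equation}

Consider a hypersurface of the shell with Euclidean unit normal $z$ and
$u=X\cdot z>0$. Along it $du=X\cdot dz$. The vector $(z,-\mu u)$ is tangent to
$N$ and has square $1+\mu u^2$. Any $v\in T_xN$ can be written as
\[v=d\vt'(v)\,(X,1)+\vt'\,(dX(v),0).\]
The first summand vanishes if $\mu=0$. Otherwise it is orthogonal to
$(z,-\mu u)$ and to its derivative $(dz,-\mu\,du)$. It follows that $(z,-\mu u)$
is normal to the corresponding hypersurface of $N$, which is spacelike exactly
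when $\sigma(1+\mu u^2)>0$. In that case, with $\lambda=|1+\mu u^2|^{-1/2}$,
\begin{equation}\label{chart}
\begin{gathered}
\nu=\lambda(z,-\mu u),\qquad \ip{v}{\nu}=\lambda\vt'\,dX(v)\cdot z,\qquad
s=\lambda u,\\
h=\lambda\vt'\,dX\cdot dz,\qquad
\gamma=\lambda^2\big(dz\cdot dz+K_N\lambda^2du^2\big).
\end{gathered}
\end{equation}
The formula for $s$ is the case $v=\partial_r$ of the one before it. In
particular, strict convexity has the same meaning in $N$ and in the model.

Now let $u$ be a positive function on $\bbS^n$ with
$W=\hat\nabla^2u+u\hat g>0$. It is the support function of the strictly convex
embedding $X=uz+\hat\nabla u$, which has normal $z$ and $dX\cdot dz=W$. At a
maximum of $|X|^2=u^2+|\hat\nabla u|^2$ we have $W(\hat\nabla u,\cdot)=0$, and
so $\hat\nabla u=0$. Consequently
\begin{equation}\label{C1}
u\leq|X|\leq\max u.
\end{equation}
If $R_0\leq u\leq R_1$, then $u$ thus defines a strictly convex spacelike
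embedding $x^u\colon\bbS^n\to\bar\Omega$, and the $1$-jet of $u$ lies in the
compact set
\[J=\{u\geq R_0,\ u^2+|\hat\nabla u|^2\leq R_1^2\}.\]
The quantities $x,\nu,s,\lambda,\vt',\gamma$ are smooth functions of the $1$-jet
near $J$. Moreover $\gamma>0$ on $J$; for $K_N=-1$ this holds because $R_1<1$.

\begin{lemma}\label{scalar}
Up to reparametrization, the flow in Theorem~\ref{main} is equivalent to
\begin{equation}\label{PDE}
\dot u=G[u]:=F_*(\gamma^{-1}W)-\frac{\psi(s,x,\nu)}{\lambda\vt'},\qquad
u(0,\cdot)=R_0.
\end{equation}
Where $W>0$, the operator $G$ is elliptic and concave in $\hat\nabla^2u$.
\end{lemma}

\begin{proof}
Along a solution of \eqref{flow}, the Gauss map $z(t,\cdot)$ is a local
diffeomorphism of $\bbS^n$ homotopic to a diffeomorphism. It is therefore a
diffeomorphism, and we use $z$ as the parameter. By \eqref{chart},
\[\ip{\partial_tx^u}{\nu}=\lambda\vt'\dot u,\qquad
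\frac1F=F_*(b)=\lambda\vt'F_*(\gamma^{-1}W),\]
which gives \eqref{PDE}. Conversely, if $u$ solves \eqref{PDE}, then
\begin{equation}\label{Y}
\partial_tx^u=\sigma(F_*(b)-\psi)\nu+dx^u(Y)
\end{equation}
for a time-dependent vector field $Y$ on $\bbS^n$, and $x=x^u\circ\zeta$ solves
\eqref{flow} if and only if $\dot\zeta=-Y\circ\zeta$. The last assertion holds
because $F_*(\gamma^{-1}W)=F_*(\gamma^{-1/2}W\gamma^{-1/2})$ and $\gamma$
involves no second derivatives of $u$.
\end{proof}

\subsection{The sum of the principal radii}\label{radii}

In this subsection $u$ is a solution of \eqref{PDE} with $R_0\leq u\leq R_1$. We
write $F_*$ for $F_*(b)$, and $S=F_*-\psi=\ip{\dot x}{\nu}$ for the speed. The
constants $C$ and $\varepsilon$, and those implied by $O(\cdot)$, depend only on
$\Omega$, $F$ and $f$. The size of a vector is measured in the Euclidean norm of
$\bbR^{n+2}$.

The operators $\nabla$ and $\Delta$, and indices after a semicolon, refer to the
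metric $\gamma$. At a given point we use a $\gamma$-orthonormal frame in which
$b$ is diagonal. The vectors $e_i=\nu_{;i}$ then form an orthonormal basis of
the tangent space of the hypersurface, and $x_{;i}=b_ie_i$. We identify vectors
on $\bbS^n$ with their images under $d\nu$, so that
$\nabla S=\sum_iS_{;i}e_i$. Since $J$ is compact, $s$, $x$, $\nu$ and $e_i$ stay
in fixed compact sets, on which $\psi$ is positive and has bounded derivatives.

Every derivative $v$ of $x$ or $\nu$ has the expansion
\[v=\sum_i\ip{v}{e_i}e_i+\sigma\ip{v}{\nu}\nu+K_N\ip{v}{x}x.\]
This includes the case $K_N=0$, where $v\in\bbR^{n+1}\times\{0\}$. Applying it to
$\nu_{;ij}$, and then differentiating $dx=d\nu\circ b$, we obtain
\begin{equation}\label{structure}
\begin{aligned}
\nu_{;ij}&=-\sigma\gamma_{ij}\nu-K_Nb_{ij}x,\\
x_{;ij}&=\sum_kb_{ik;j}e_k-\sigma b_{ij}\nu-K_N(b^2)_{ij}x.
\end{aligned}
\end{equation}
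The second line shows that $b_{ik;j}$ is totally symmetric. The first line and
the Gauss equation show that the sectional curvature of $\gamma$ on the plane
$e_i\wedge e_j$ is $\sigma+K_Nb_ib_j$. Also, $s=\ip{(X,0)}{\nu}$ and
$\ip{(dX,0)}{\nu}=0$. Therefore
\begin{equation}\label{s}
s_{;i}=\ip{(X,0)}{e_i}=O(1),\qquad\Delta s=O(1+B).
\end{equation}

Since $\nu$ is an immersion, we may reparametrize the flow so that
$\ip{\dot\nu}{e_i}=0$ for all $i$. Differentiating $\ip{\dot x}{\nu}=S$ in space
and $\ip{dx}{\nu}=0$ in time gives $\ip{\dot x}{e_i}=S_{;i}$. If $K_N\neq0$,
then $\ip{x}{\nu}=0$ gives $\ip{\dot\nu}{x}=-S$. Thus
\begin{equation}\label{velocity}
\dot x=\nabla S+\sigma S\nu,\qquad\dot\nu=-K_NSx.
\end{equation}
Recall that $a_i=\partial F_*/\partial b_i>0$, and that $\sum_ia_ib_i=F_*$ by
homogeneity. Set
\[Q=\sum_ia_ib_i^2,\qquad V=\sum_id_x\psi(e_i)\,e_i,\qquad
\cL=\partial_t-\sum_ia_i\nabla_i\nabla_i+\nabla_V.\]

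\begin{lemma}\label{Ltheta}
We have $\cL\vt'=K_N(Q\vt'-2sF_*)+O(1)$.
\end{lemma}

\begin{proof}
By \eqref{structure}, $\sum_ia_ix_{;ii}=\nabla F_*-\sigma F_*\nu-K_NQx$. By the
chain rule and \eqref{s},
\[\nabla\psi=\sum_ib_i\,d_x\psi(e_i)\,e_i+O(1)=\nabla_Vx+O(1).\]
Together with \eqref{velocity} this gives $\cL x=K_NQx+2\sigma F_*\nu+O(1)$. The
last components of $x$ and $\nu$ are $\vt'$ and $-\mu s$, and $\sigma\mu=K_N$.
\end{proof}

\begin{lemma}\label{LB}
There is $\varepsilon>0$ such that $\cL B\leq K_NQB-\varepsilon B^2+C(1+B)$.
\end{lemma}

\begin{proof}
Differentiate $dx=d\nu\circ b$ in time and insert \eqref{velocity}. The
tangential part is $\nabla^2S+\sigma S\operatorname{id}=\dot b-K_NSb^2$. Its
trace is
\begin{equation}\label{Bdot}
\dot B=\Delta F_*-\Delta\psi+(\sigma n+K_N|b|^2)(F_*-\psi).
\end{equation}
Since $b_{ik;j}$ is totally symmetric, commuting two derivatives gives Simons'
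identity
\[\Delta b_{ii}=B_{;ii}+\sum_j(\sigma+K_Nb_ib_j)(b_i-b_j).\]
By concavity $\Delta F_*\leq\sum_ia_i\Delta b_{ii}$, that is,
\begin{equation}\label{LapF}
\Delta F_*\leq\sum_ia_iB_{;ii}+\sigma\Big(nF_*-B\sum_ia_i\Big)
+K_N\big(QB-|b|^2F_*\big).
\end{equation}

Next apply the chain rule to $\psi$ on $\bbR_+\times N\times\tilde N$. By
\eqref{structure}, the part of $\Delta x$ tangent to $N$ is
$\nabla B-\sigma B\nu$, and $\Delta\nu=O(1+B)$. We also have $x_{;i}=b_ie_i$,
$\nu_{;i}=e_i$ and \eqref{s}. Hence
\begin{equation}\label{Lappsi}
\Delta\psi=\sum_ib_i^2\,\bar D^2_{xx}\psi(e_i,e_i)+\nabla_VB+O(1+B).
\end{equation}

Insert \eqref{LapF} and \eqref{Lappsi} into \eqref{Bdot}. The terms
$K_N|b|^2F_*$ cancel, and $F_*\leq F_*(B,\dots,B)=CB$. What remains is
\[
\cL B\leq K_NQB-\sum_ib_i^2\big(\bar D^2_{xx}\psi(e_i,e_i)+K_N\psi\big)
-\sigma B\sum_ia_i+C(1+B).
\]
By \eqref{convex} and compactness, the first sum is at least $\varepsilon B^2$.
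The term $-\sigma B\sum_ia_i$ is negative if $\sigma=1$. If $\sigma=-1$, it is at
most $B/\theta$, because $b_1\sum_ia_i\leq F_*\leq b_1/\theta$ by
Assumption~\ref{F}(iii).
\end{proof}

\section{Proof of Theorem \ref{main}}

We use three standard facts about parabolic equations. Let $G$ be a smooth
elliptic operator defined on an open set $\cU$ of $2$-jets of functions on
$\bbS^n$.
\begin{enumerate}[(P1)]
\item For smooth initial data with $2$-jets in $\cU$, the equation $\dot u=G[u]$
has a unique smooth solution with $2$-jets in $\cU$, on a maximal interval
$[0,T^*)$; see \cite[Ch.~2]{G06}.
\item Suppose that, over each $1$-jet, $\cU$ is convex and $G$ is concave. If the
$2$-jets of $u$ stay in a compact subset of $\cU$, then $T^*=\infty$ and all
derivatives of $u$ are bounded. This is the Evans--Krylov theorem followed by
Schauder estimates; see \cite{K} and \cite[Ch.~IV, XIV]{L}.
\item Let $v$ solve a homogeneous linear uniformly parabolic equation on
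$[0,\infty)\times\bbS^n$ whose coefficients are bounded together with all their
derivatives. Then
\[\|v(t,\cdot)\|_{C^m}\leq C_m\int_{t-1}^t\int_{\bbS^n}|v|
\qquad\text{for all }t\geq1,\ m\geq0.\]
This is the local maximum principle followed by Schauder estimates; see
\cite[Ch.~IV, VII]{L}.
\end{enumerate}

Extend $\psi$ smoothly to the shell $\{R_0-\eta\leq|X|\leq R_1+\eta\}$, with
$\eta>0$ small. The operator $G$ in \eqref{PDE} is then defined on
\[\cU=\{W>0,\ u>R_0-\eta,\ u^2+|\hat\nabla u|^2<(R_1+\eta)^2\}.\]
Let $u$ be the maximal solution of \eqref{PDE}.

\begin{lemma}\label{C0}
On $[0,T^*)$ we have $\dot u\geq0$ and $R_0\leq u\leq R_1$.
\end{lemma}

\begin{proof}
For constant functions, \eqref{barriers} says that $G[R_0]\geq0\geq G[R_1]$. The
function $\dot u$ solves the linearization of \eqref{PDE} and is nonnegative at
$t=0$. By the maximum principle it stays nonnegative, and so $u\geq R_0$.

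Suppose that $u(t,\cdot)$ has a maximum $R>R_1$. At that point $\hat\nabla u=0$
and $W\leq R\hat g$. By ellipticity,
\[\dot u\leq G[R]\leq G[R]-G[R_1]\leq L(R-R_1),\]
where $L>0$ is a Lipschitz constant of $R\mapsto G[R]$ on $[R_1,R_1+\eta]$.
Hence $e^{-2Lt}(u-R_1)$ has no positive maximum on $[0,T]\times\bbS^n$ for any
$T<T^*$.
\end{proof}

By \eqref{C1} the flow stays in $\bar\Omega$, and Section~\ref{radii} applies.

\begin{lemma}\label{C2}
On $[0,T^*)$ we have $C^{-1}\leq b_1\leq b_n\leq C$.
\end{lemma}

\begin{proof}
Let $\omega(\tau)=F_*(\tau,1,\dots,1)$. By Assumption~\ref{F}, $\omega$ is
increasing, $\omega(\tau)\to0$ as $\tau\to0$, and
\begin{equation}\label{omega}
F_*\leq F_*(b_1,B,\dots,B)=B\,\omega(b_1/B).
\end{equation}
Put $\delta=\frac12\min_{\bar\Omega}\vt'$. Fix $T<T^*$, and let $\Lambda$ be the
maximum of $B/(\vt'-K_N\delta)$ on $[0,T]\times\bbS^n$. To bound $\Lambda$, we
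may assume that it is attained at a positive time and at a point where $B\geq1$.
There $B-\Lambda(\vt'-K_N\delta)$ attains its maximum $0$, so that
$\cL B\geq\Lambda\cL\vt'$. Divide by $B$, and use Lemmas~\ref{Ltheta}
and~\ref{LB} together with $Q\geq b_1F_*$. This gives
\[
\varepsilon B\leq C+K_NQ-\frac{K_N(Q\vt'-2sF_*)}{\vt'-K_N\delta}
\leq C+\frac{K_NF_*\,(2s-K_N\delta b_1)}{\vt'-K_N\delta}.
\]
The last term can be positive only if $K_N=1$ and $b_1<2s/\delta\leq C$. In that
case it is at most $CB\,\omega(C/B)$, by \eqref{omega}. So in every case
\[\varepsilon\leq C/B+C\,\omega(C/B).\]
The right-hand side tends to zero as $B\to\infty$. Hence $\Lambda$ is bounded
independently of $T$, and $B\leq C_0$ on $[0,T^*)$ for some constant $C_0$.

Finally, $\dot u\geq0$ means that $F_*\geq\psi$. Therefore
\[C^{-1}\leq\psi\leq F_*\leq C_0\,\omega(b_1/C_0),\]
which bounds $b_1$ from below.
\end{proof}

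We can now complete the proof of Theorem~\ref{main}. By \eqref{chart},
$\lambda\vt'W=\gamma b$. Lemmas~\ref{C0} and~\ref{C2} therefore confine the
$2$-jets of $u$ to a compact subset of $\cU$. By (P2), $T^*=\infty$ and all
derivatives of $u$ are bounded. Existence and uniqueness of the flow $x$ follow
from Lemma~\ref{scalar}, (P1), and unique solvability of the ordinary
differential equation for $\zeta$.

Apply (P3) to $\dot u\geq0$ and integrate in time. For every $m$,
\begin{equation}\label{integrable}
\int_1^\infty\|\dot u(t,\cdot)\|_{C^m}\,dt
\leq C_m\int_0^\infty\!\!\int_{\bbS^n}\dot u
\leq C_m(R_1-R_0)\,|\bbS^n|.
\end{equation}
Hence $u$ converges in $C^\infty$ to a function $u_\infty$, and $W>0$ in the
limit by Lemma~\ref{C2}. Also $\dot u=G[u]$ converges to $G[u_\infty]$, which
must vanish by \eqref{integrable}. Thus $x^{u_\infty}$ is a strictly convex
solution of \eqref{problem}.

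It remains to check that the parametrizations converge. The map $x^u$ depends
only on the $1$-jet of $u$, and $W$ is uniformly positive. So the field $Y$ in
\eqref{Y} is linear in $\dot u$ and $\hat\nabla\dot u$, with coefficients
bounded in every $C^m$. By \eqref{integrable},
$\int_0^\infty\|Y\|_{C^m}\,dt<\infty$ for all $m$. Gronwall's inequality now
bounds all derivatives of $\zeta(t,\cdot)$ and of its inverse, and shows that
$\zeta(t,\cdot)$ converges in $C^\infty$ to a diffeomorphism $\zeta_\infty$.
Therefore $x(t,\cdot)\to x^{u_\infty}\circ\zeta_\infty$ in $C^\infty$. \qed

\end{document}
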